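\documentclass[11pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\SetKwRepeat{Repeat}{repeat}{until}

\def\dm{d_{\text{min}}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ecc}{ecc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newtheorem*{kch}{$k$-Cycle Hypothesis}

\title{Approximating Min-Radius and Min-Eccentricities:\\ Three Is the Near-Linear Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textit{min-eccentricity} of a vertex $u$ in a directed graph is $\max_v \min(d(u,v),d(v,u))$, and the \textit{min-radius} of the graph is its smallest min-eccentricity. The best approximation factor known for min-radius in near-linear time is $4$ [Chechik and Zhang, FOCS 2022]. Kirkpatrick recently asked whether $3$ can be reached, and whether the approximations for min-eccentricities can be improved.

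We show that $3$ is the threshold for both problems. For every $\delta>0$, we give a $(3+\delta)$-approximation of all min-eccentricities of a weighted directed graph in $\tilde O(m/\delta^2)$ expected time. Conversely, under the $k$-Cycle Hypothesis, a $(3-\delta)$-approximation of the min-radius requires $m^{4/3-o(1)}$ time. Earlier lower bounds applied only to factors below $2$.

We also show that in DAGs the threshold is $2$. We give near-linear time algorithms achieving a $2$-approximation for min-radius and a $(2+\delta)$-approximation for all min-eccentricities, matching known lower bounds.
\end{abstract}

\section{Introduction}

In a directed graph $G=(V,E)$, the \textit{min-distance} $\dm(u,v)=\min(d(u,v),d(v,u))$ measures how quickly two vertices can be connected when the direction of travel does not matter. It was proposed by Abboud, Vassilevska W., and Wang \cite{avw}, and studied further in \cite{d19,dk21,cz22,bkv,kir26}.

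The \textit{min-eccentricity} of a vertex $u$ is $\ecc(u)=\max_{v\in V}\dm(u,v)$. The largest min-eccentricity is the \textit{min-diameter}, and the smallest is the \textit{min-radius}. A vertex attaining the min-radius is the best site for a facility that can either visit its clients or be visited by them.

In a graph with $n$ vertices and $m$ edges, $n$ runs of Dijkstra's algorithm give all of these quantities in $\tilde O(mn)$ time.\footnote{The notation $\tilde O$ suppresses polylogarithmic factors, and \textit{near-linear} means $\tilde O(m)$.} Faster approximations are difficult to design, because min-distance violates the triangle inequality. This paper determines how well min-radius and min-eccentricities can be approximated in near-linear time.

\subsubsection*{General Directed Graphs}

The first constant-factor approximations are due to Dalirrooyfard et al.\ \cite{d19}. In $\tilde O(m\sqrt n)$ time they obtained a factor of $3+\delta$ for min-radius, and a factor of $5+\delta$ for all min-eccentricities ($3+\delta$ in unweighted graphs). Chechik and Zhang \cite{cz22} achieved constant factors in near-linear time, including a factor of $4$ for min-diameter and min-radius. Kirkpatrick \cite{kir26} improved the near-linear factor for min-diameter to $3$. She explained why her method does not appear to extend to min-radius, and posed as open problems a near-linear time $3$-approximation for min-radius and better approximations for min-eccentricities.

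Our first result reaches $3+\delta$ for all min-eccentricities at once.

\begin{theorem}\label{thm:upper}
For every $\delta\in(0,1]$, there are Las Vegas algorithms that, given a weighted directed graph, compute a $(3+\delta)$-approximation of the min-radius in expected time $\tilde O(m/\delta)$, and a $(3+\delta)$-approximation of every min-eccentricity in expected time $\tilde O(m/\delta^2)$.
\end{theorem}

The known lower bounds for these problems \cite{avw,dk21,bkv} apply only to factors below $2$. We show that $3$ is nevertheless the right constant, by a reduction from \textit{$k$-Cycle}: given a directed graph, decide whether it has a simple cycle on $k$ vertices. The known algorithms for this problem have exponents tending to $2$ as $k$ grows (see \cite{ayz97,lvw,dv20}), which has led to the following assumption.

\begin{kch}[\cite{lvw,ahr,dv20}]
For every $\eps>0$ there is a constant $k$ such that no randomized algorithm solves $k$-Cycle on $m$-edge directed graphs in $O(m^{2-\eps})$ time.
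\end{kch}

\begin{theorem}\label{thm:lower}
Let $\delta>0$ and $c\ge1$ be constants. If there is an $O(m^c)$-time $(3-\delta)$-approximation algorithm for min-radius in weighted directed graphs, then $k$-Cycle can be solved in $\tilde O(m^{3c/2})$ time for every fixed $k$. In particular, the $k$-Cycle Hypothesis implies $c\ge\frac43$.

This holds if all weights are in $\{0,1\}$, and also if all weights are positive integers.
\end{theorem}

Approximating all min-eccentricities also approximates the min-radius, so Theorems \ref{thm:upper} and \ref{thm:lower} give the threshold $3$ for both problems. This conclusion needs much less than the full hypothesis: it is enough that, for a single $k$, $k$-Cycle has no $\tilde O(m^{3/2})$-time algorithm. Our results answer the question of \cite{kir26} up to the arbitrarily small $\delta$, which may be as small as $1/\mathrm{polylog}\,n$. We do not obtain a factor of exactly $3$ in near-linear time.

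\subsubsection*{Directed Acyclic Graphs}

For min-radius in DAGs, Abboud et al.\ \cite{avw} gave a $3$-approximation in $\tilde O(m\sqrt n)$ time. They also showed that a factor below $2$ in truly subquadratic time would refute the Hitting Set Conjecture. Dalirrooyfard and Kaufmann \cite{dk21} obtained a $2$-approximation in $\tilde O(\min(m\sqrt n,m^{2/3}n))$ time, and a $j$-approximation in $\tilde O(mn^{1/j})$ time for each integer $j\geq 2$. They also proved that a near-linear time $(2-\delta)$-approximation would give near-linear time triangle detection. To our knowledge, the optimal factor had not been achieved in near-linear time.

\begin{theorem}\label{thm:dag}
There are Las Vegas algorithms that, given a weighted DAG, compute a $2$-approximation of the min-radius in expected time $\tilde O(m)$, and, for every $\delta\in(0,1]$, a $(2+\delta)$-approximation of every min-eccentricity in expected time $\tilde O(m/\delta)$.
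\end{theorem}

Under the $k$-Cycle Hypothesis, near-linear time min-radius is therefore strictly harder to approximate in general graphs than in DAGs.

\subsection{Preliminaries}

We use the word-RAM with $O(\log n)$-bit words. Edge weights are integers in $[0,W]$, where $W\geq 1$ is polynomial in $n$. We assume that $n\ge2$ and that $G$ is weakly connected, since otherwise the problems are trivial; thus $m\ge n-1$. An $\alpha$-approximation of $x$ is a number in $[x,\alpha x]$.

We write $d_H$ for distance in a subgraph $H$, and $d$ for distance in $G$. For a set $S$, we let $d(S,v)=\min_{s\in S}d(s,v)$, and define $d(v,S)$ likewise. One run of Dijkstra's algorithm computes either quantity for all $v$. We set $\kappa=\lceil\log_2(4n)\rceil$.

When a threshold $R>0$ has been fixed, two vertices are \textit{close} if their min-distance is at most $R$, and \textit{far} otherwise. An \textit{$\alpha$-tester} takes $G$ and $R$, and either accepts or rejects each vertex. Every accepted vertex must have $\ecc(u)\le\alpha R$, and every rejected vertex must have $\ecc(u)>R$.

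\subsection{Techniques}

Our techniques are related to two ideas in the work of Berger, Kaufmann, and Vassilevska W.\ \cite{bkv} on min-diameter. The first is their directional test. It examines two blocks of a topological order and, using a few vertices as jumping-off points, always disposes of one of the blocks. Our DAG algorithm is a randomized test of this kind, and our general algorithm applies a similar either-or test to an order that it builds as it goes. The second idea is to make a hard instance cyclic, with return edges that bring all auxiliary vertices close while forcing a bad pair to take extra laps. Our construction also has return edges, but for min-radius they are not sufficient by themselves, because the potential centers must also be close to one another. We resolve this by encoding the same instance along both the rows and the columns of a grid.

Several other ingredients have precedents. Splitting a general graph around a pivot is from \cite{d19}, and keeping extra vertices to preserve short paths in the recursion is from \cite{cz22,kir26}. The observation that a random sample either reaches every vertex or exposes a vertex that eliminates many candidates is from \cite{brsvw}. Vertices with many roundtrip neighbors are treated separately in \cite{clrs,dv20,kir26}. Our bound on the overlap between subproblems (Lemma \ref{lem:overlap}) is similar in spirit to the analysis of offline incremental shortest paths in \cite{mmnns}.

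We use two simple lemmas. The first is the standard search over thresholds.

\begin{lemma}\label{lem:search}
Let $\alpha\le4$, and suppose there is an $\alpha$-tester with expected runtime $t\geq n$. Then the min-radius can be $\alpha$-approximated in expected time $O(t\log n)$. For $\delta\in(0,1]$, all min-eccentricities can be $\alpha(1+\delta)$-approximated in expected time $O(t\delta^{-1}\log n)$.
\end{lemma}

\begin{proof}
The threshold $1/5$ accepts exactly the vertices of min-eccentricity $0$. A threshold of at least $nW$ accepts exactly those of finite min-eccentricity. So we need only estimate values in $[1,nW]$.

For the min-radius, binary search finds an integer $R\ge1$ such that the run with threshold $R$ accepted some vertex, and either $R=1$ or the run with threshold $R-1$ accepted none. The min-radius then lies in $[R,\alpha R]$, and we output $\alpha R$.

For min-eccentricities, we run the thresholds $R_j=(1+\delta)^j$ for $j=0,1,\dots$ until $R_j\ge nW$. For each $u$ we output $\alpha R_j$, where $j$ is the first run that accepts $u$. This is at least $\ecc(u)$. Either $j=0$ or $u$ was rejected at $R_{j-1}$, so $R_j\le(1+\delta)\ecc(u)$.
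\end{proof}

The second is a form of the balanced partition lemma of \cite{d19}.

\begin{lemma}\label{lem:balance}
Consider a directed graph on $p\ge1$ vertices with no loops and at most one edge between any two vertices. More than $p/2$ of its vertices have both in-degree and out-degree at most $7p/8$.
\end{lemma}

\begin{proof}
Suppose $b\ge1$ vertices have in-degree above $7p/8$. The number of edges touching them is at most $\binom b2+b(p-b)<b(p-b/2)$. Hence $7p/8<p-b/2$, so $b<p/4$. The same bound holds for out-degrees.
\end{proof}

\section{Min-radius and min-eccentricities in general graphs}

Section \ref{sec:lower} proves the lower bound of Theorem \ref{thm:lower}, and Section \ref{sec:upper} gives the algorithm of Theorem \ref{thm:upper}.

\subsection{Conditional lower bound}\label{sec:lower}

We reduce from the following reachability problem. We are given a directed graph $J$ with $p\ge 1$ pairs of terminals $(a_u,b_u)$. All terminals are distinct, no edge enters any $a_u$, and no edge leaves any $b_u$. An index $u$ is \textit{good} if $J$ has a path from $a_u$ to $b_u$, and we must decide whether a good index exists.

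\begin{lemma}\label{lem:reduction}
Suppose $J$ has $h$ vertices and edges in total. In $O(h\sqrt p)$ time one can construct a directed graph $G$ with $O(h\sqrt p)$ vertices and edges and with weights in $\{0,1\}$, whose min-radius is at most $1$ if some index is good, and at least $3$ otherwise.
\end{lemma}

The idea is to arrange the indices in a grid and order them column by column. Each index $u$ has a twin $u'$, and nearly all connections point forward in the order. A copy of $J$ for each row lets $u$ reach $u'$ in one step exactly when $u$ is good. Unfortunately, it also lets the other members of the row reach $u'$. We must therefore keep $u$ from reaching the rest of its row in one step, unless $u$ is good. For this we use a copy of $J$ for each column. These copies have unintended paths too, but all of them point forward and lead to other rows.

\begin{proof}
By adding isolated terminals, we may assume that the index set is $U=[t]\times[t]$, where $t=\lceil\sqrt p\,\rceil$. A \textit{line} is a row or a column of $U$. We write $u\prec w$ if the column of $u$ is to the left of the column of $w$, or if $u$ is above $w$ in the same column.

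The \textit{principal} vertices of $G$ are a \textit{candidate} $u$ and a \textit{twin} $u'$ for each $u\in U$, and a \textit{source} $\sigma_L$ and a \textit{sink} $\tau_L$ for each line $L$. Each line $L$ also has two copies $J_L^+,J_L^-$ of $J$, whose edges have weight $0$. Finally, there are two \textit{hubs} $z^+,z^-$. The remaining edges are as follows.

\begin{enumerate}
\item \textit{Into $J_L^+$.} Each $u\in L$ has weight-$1$ edges to $a_u$, and to $b_y$ for all $y\in L\setminus\{u\}$.
\item \textit{Out of $J_L^+$.} Let $y\in L$. If $L$ is a column, $b_y$ has weight-$0$ edges to $\tau_{\mathrm{row}(y)}$, and to $w$ and $w'$ for every $w$ strictly to the right of $y$ in its row. If $L$ is a row, $b_y$ has weight-$0$ edges to $\tau_{\mathrm{col}(y)}$ and to $y'$.
\item \textit{Out of $J_L^-$.} Each $u\in L$ has weight-$1$ edges from $b_u$, and from $a_y$ for all $y\in L\setminus\{u\}$.
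\item \textit{Into $J_L^-$.} Let $y\in L$. If $L$ is a column, $a_y$ has weight-$0$ edges from $\sigma_{\mathrm{row}(y)}$, and from $w$ and $w'$ for every $w$ strictly to the left of $y$ in its row. If $L$ is a row, $a_y$ has a weight-$0$ edge from $\sigma_{\mathrm{col}(y)}$.
\item \textit{Direct edges.} If $u$ is above $w$ in the same column, there are weight-$1$ edges $u\to w$, $u\to w'$, and $u'\to w$.
\item \textit{Return edges.} Every vertex of every $J_L^+$ has a weight-$1$ edge to $z^+$, and $z^+$ has a weight-$0$ edge to every candidate. Every candidate has a weight-$0$ edge to $z^-$, and $z^-$ has a weight-$1$ edge to every vertex of every $J_L^-$.
\end{enumerate}

The size of $G$ is $O(th+t^3)$, which is $O(h\sqrt p)$ since $h\ge p$. The assumptions on the terminals give the following property for all $u,y\in L$.
\begin{quote}
$(\star)$ The candidate $u$ can enter $J_L^+$ and reach $b_y$ inside it if and only if $y\ne u$ or $u$ is good. The same condition determines whether one can start at $a_y$, stay inside $J_L^-$, and exit to $u$. All such paths have weight $1$.
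\end{quote}

\paragraph*{YES case}
Let $u$ be good, and apply $(\star)$ to its column. Within distance $1$, the vertex $u$ reaches all candidates and twins in columns to its right, and the sinks of all rows. Within distance $1$, it is reached from all candidates and twins in columns to its left, and from the sources of all rows. Applying $(\star)$ to the row of $u$ handles $u'$ and the sources and sinks of all columns. The direct edges handle the other candidates and twins in the column of $u$. The return edges handle the hubs and all copies of $J$. Thus $\ecc(u)\le1$.

\paragraph*{NO case}
Suppose no index is good. A \textit{link} is a path between principal vertices with no principal vertex in its interior. A link that uses a hub has weight $2$ and joins two candidates. Every other link is a direct edge or passes through a single copy of $J$. It has weight $1$, and at least one of its ends is a candidate. By $(\star)$ and the list of edges, the weight-$1$ links satisfy the following, for $u,w\in U$.
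\begin{itemize}
\item[(a)] If there is one from $u$ to $w$, or from $u'$ to $w$, then $u\prec w$ and $u,w$ are in different rows.
\item[(b)] If there is one from $w$ to $u'$, then $w\prec u$, or $w$ and $u$ are distinct members of one row.
\item[(c)] If there is one from $\sigma_L$ to $u$, or from $u$ to $\tau_L$, then $u\notin L$.
\end{itemize}
We now exhibit, for each vertex, another vertex at min-distance at least $3$.

Consider $u$ and $u'$. A path from $u$ to $u'$ ends with a weight-$1$ link from some candidate $w$, and $w\ne u$ by (b). If the path has weight at most $2$, then it begins with a weight-$1$ link from $u$ to $w$. By (a), $u\prec w$ and the two are in different rows, which contradicts (b). Similarly, a path of weight at most $2$ from $u'$ to $u$ would consist of two weight-$1$ links through a candidate $w$, and (a) would give $u\prec w\prec u$. So $\dm(u,u')\ge3$.

Next, let $x\in J_L^+$. No edge enters $\sigma_L$, so $d(x,\sigma_L)=\infty$. A path from $\sigma_L$ to $x$ must enter $J_L^+$ by a weight-$1$ edge from some $u\in L$, and $d(\sigma_L,u)\ge2$ by (c). So $\dm(x,\sigma_L)\ge3$. In the same way, $\dm(x,\tau_L)\ge3$ for $x\in J_L^-$.

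A path from a source to $z^+$ pays at least $1$ to reach a candidate, $1$ to enter some $J_L^+$, and $1$ to enter $z^+$. So $z^+$ is at min-distance at least $3$ from every source, and likewise $z^-$ from every sink. Finally, any two sources are at infinite min-distance, as are any two sinks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take an $m$-edge instance of $k$-Cycle and delete its isolated vertices. We use color-coding \cite{ayz95}. Color the vertices uniformly at random from $\mathbb Z_k$, and keep only the edges that go from a color $i$ to the color $i+1$. Split each vertex $u$ of color $0$ into $a_u$, which keeps the outgoing edges, and $b_u$, which keeps the incoming edges. Call the result $J$.

A good index yields a simple $k$-cycle, and any fixed $k$-cycle yields a good index with probability at least $k^{-k}$. Since $h,p=O(m)$, Lemma \ref{lem:reduction} produces a graph of size $O(m^{3/2})$. A $(3-\delta)$-approximation of its min-radius is less than $3$ exactly when a good index exists. Repeating $O(k^k\log m)$ times, and amplifying the approximation algorithm if it is randomized, solves $k$-Cycle in $\tilde O(m^{3c/2})$ time.

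For positive weights, let $N$ be the number of vertices of $G$. Replace weight $0$ by $1$, and weight $1$ by $K=\lceil3N/\delta\rceil$. The min-radius is now at most $K+N$ in the YES case and at least $3K$ in the NO case, and $(3-\delta)(K+N)<3K$.
\end{proof}

\subsection{A $(3+\delta)$-approximation algorithm}\label{sec:upper}

Fix $R>0$ and $\delta\in(0,1]$, and let $\Delta=(2+\delta)R$. We construct a $(3+\delta)$-tester. It works in phases. A phase receives the set $U_0$ of undecided vertices, decides a constant fraction of them, and \textit{postpones} the others to the next phase.

Within a phase, we recursively split the candidates around a pivot $s$, into those that reach $s$ and those that $s$ reaches. A candidate that reaches $s$ within distance $R$ no longer needs to be checked against any vertex that $s$ reaches within distance $\Delta$. Two difficulties arise.
\begin{itemize}
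\item The subproblems need overlapping parts of the graph. We do not try to separate them. Instead, we show that the slack $\delta R$ forces different subproblems to visit a shared vertex at well-separated distances.
\item A candidate within distance $\Delta$ of $s$ in both directions belongs to neither side, and is postponed. We show that a candidate which many pivots would postpone can be accepted, unless there is a single vertex that lets us reject many candidates.
\end{itemize}

A \textit{task} is a pair $(U,T)$ of \textit{candidates} and \textit{targets}, with $\varnothing\ne U\subseteq T\subseteq V$, such that
\begin{equation}\label{eq:task}
\dm(u,v)\le(3+\delta)R\qquad\text{for all }u\in U,\ v\in V\setminus T.
\end{equation}
A phase starts with the task $(U_0,V)$. A vertex $x$ is \textit{outbound} for the task $(U,T)$ if $d(U,x)+d(x,T)\le R$, and \textit{inbound} if $d(T,x)+d(x,U)\le R$. The \textit{task graph} $H=H(U,T)$ is the subgraph of $G$ induced by the vertices that are outbound or inbound.

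Every walk of length at most $R$ from $U$ to $T$, or from $T$ to $U$, lies in $H$. This has two consequences. First, whether a candidate is close to a target can be decided inside $H$; in particular, a target outside $H$ is far from every candidate. Second, if $U'\subseteq U$ and $T'\subseteq T$, then $H(U',T')$ can be computed inside $H$, by running Dijkstra's algorithm into and out of $U'$ and $T'$.

Suppose $T\subseteq V(H)$. For a pivot $s\in U$, define
\begin{align*}
T^-(s)&=\{v\in T: d_H(s,v)>\Delta\}, & U^-(s)&=\{u\in U\cap T^-(s): d_H(u,s)\le R\},\\
T^+(s)&=\{v\in T: d_H(v,s)>\Delta\}, & U^+(s)&=\{u\in U\cap T^+(s): d_H(s,u)\le R\},
\end{align*}
and
\[
Z(s)=\{u\in U: d_H(u,s)\le\Delta\text{ and }d_H(s,u)\le\Delta\}.
\]
The sets $U^-(s)$, $U^+(s)$, $Z(s)$ are disjoint, and every candidate close to $s$ lies in one of them. We call $s$ \textit{balanced} if $|U^-(s)|,|U^+(s)|\le\frac78|U|$.

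Let $\lambda=1+\lfloor\log_{8/7}n\rfloor$ and $r=8\kappa\lambda=O(\log^2n)$. Algorithm \ref{alg:task} processes a task.

\begin{algorithm}[ht]
\KwIn{A task $(U,T)$ and its task graph $H$.}
\KwOut{Each $u\in U$ is rejected, accepted, or postponed. Rejection verifies $\ecc(u)>R$, and acceptance verifies $\ecc(u)\le(3+\delta)R$.}
\lIf{$T\not\subseteq V(H)$}{reject all of $U$ and \Return}\label{line:missing}
\Repeat{at least $r/4$ of the samples are balanced, and $\mu\le 2r|F|/|U|+\kappa$}{
Sample $s_1,\dots,s_r\in U$ uniformly and independently, and run Dijkstra in $H$ into and out of each\;
For $v\in T$, let $f(v)$ be the number of indices $j$ such that $s_j$ is far from $v$\;
Let $v^*\in T$ maximize $f$, and let $\mu=f(v^*)$\;
Run Dijkstra in $H$ into and out of $v^*$, and let $F$ be the set of candidates far from $v^*$\;
}
Reject all of $F$\;\label{line:rejectF}
Accept each $u\in U\setminus F$ that lies in $Z(s_j)$ for more than $\mu$ indices $j$\;\label{line:accept}
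Let $C$ be the set of candidates not yet rejected or accepted\;
Among the balanced samples, choose $s$ minimizing $|C\cap Z(s)|$, and postpone $C\cap Z(s)$\;\label{line:postpone}
Reject $C\setminus(U^-(s)\cup U^+(s)\cup Z(s))$\;\label{line:rejects}
Recurse on the \textit{left child} $(C\cap U^-(s),T^-(s))$ and the \textit{right child} $(C\cap U^+(s),T^+(s))$, after computing their task graphs inside $H$. Skip a child that has no candidates\;
\caption{Min-eccentricity tester for one task}\label{alg:task}
\end{algorithm}

We first prove correctness, then bound the overlap between task graphs and the number of postponed vertices.

\begin{lemma}\label{lem:correct}
The children created by Algorithm \ref{alg:task} are tasks, and all of its decisions are correct.
\end{lemma}

\begin{proof}
The candidates of the left child lie in $T^-(s)$ by definition. Let $u$ be one of them, and let $v\notin T^-(s)$. If $v\notin T$, then \eqref{eq:task} holds because it held for the parent. If $v\in T$, then $d(u,v)\le d(u,s)+d(s,v)\le R+\Delta=(3+\delta)R$. The right child is symmetric.

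A vertex rejected in line \ref{line:missing}, \ref{line:rejectF}, or \ref{line:rejects} is far from a target outside $H$, from $v^*$, or from $s$, respectively.

Suppose $u$ is accepted in line \ref{line:accept}. By \eqref{eq:task}, we need only consider targets $v\in T$. There are at most $\mu$ indices $j$ with $s_j$ far from $v$, and more than $\mu$ with $u\in Z(s_j)$. So for some $j$, the sample $s_j$ is close to $v$ and $u\in Z(s_j)$. If $d(s_j,v)\le R$, then $d(u,v)\le\Delta+R$. Otherwise $d(v,s_j)\le R$, and $d(v,u)\le R+\Delta$.
\end{proof}

Since pivots are balanced, a task at depth $i$ has at most $(7/8)^in$ candidates. The recursion tree therefore has at most $\lambda$ levels. The candidate sets on one level are disjoint, but the target sets and the task graphs need not be. The next lemma is the key to the runtime.

\begin{lemma}\label{lem:overlap}
On any one level of the recursion, each vertex belongs to at most $2(1+1/\delta)$ task graphs.
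\end{lemma}

\begin{proof}
Let $P=(U_P,T_P)$ and $Q=(U_Q,T_Q)$ be distinct tasks on one level. Let $(U,T)$ be their lowest common ancestor, with task graph $H$ and pivot $s$. We may assume that $P$ descends from its left child and $Q$ from its right child. Then
\[
U_P\subseteq U^-(s),\qquad T_P\subseteq T^-(s),\qquad U_Q\subseteq U^+(s),\qquad T_Q\subseteq T^+(s).
\]

Suppose $x$ is outbound for both tasks, and let $t_P=d(U_P,x)$ and $t_Q=d(U_Q,x)$. There is a path of length $t_Q$ from some $y\in U_Q$ to $x$. There is also a path of length at most $R-t_P$ from $x$ to some $v\in T_P$. Since $x$ is outbound for $Q$ and for $P$, each of these paths is part of a walk of length at most $R$ from $U$ to $T$. So both lie in $H$. As $v\in T^-(s)$ and $y\in U^+(s)$, we obtain
\[
(2+\delta)R<d_H(s,v)\le d_H(s,y)+d_H(y,x)+d_H(x,v)\le R+t_Q+(R-t_P).
\]
Hence $t_Q-t_P>\delta R$. Thus the tasks on this level for which $x$ is outbound have distances to $x$ that lie in $[0,R]$ and differ pairwise by more than $\delta R$. There are at most $1+1/\delta$ such tasks.

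Now suppose $x$ is inbound for both, and let $t_P=d(x,U_P)$ and $t_Q=d(x,U_Q)$. In the same way, $H$ contains a path of length at most $R-t_Q$ from some $v\in T_Q$ to $x$, and a path of length $t_P$ from $x$ to some $y\in U_P$. Then $(2+\delta)R<d_H(v,s)\le(R-t_Q)+t_P+R$, so $t_P-t_Q>\delta R$. Again there are at most $1+1/\delta$ such tasks.
\end{proof}

\begin{lemma}\label{lem:progress}
A phase postpones at most $\frac{17}{18}|U_0|$ vertices.
\end{lemma}

\begin{proof}
Consider a task that reaches line \ref{line:postpone}. Each vertex of $C$ lies in $Z(s_j)$ for at most $\mu$ indices $j$, so $\sum_j|C\cap Z(s_j)|\le\mu|U|$. The pivot is the best of at least $r/4$ samples. By the exit condition of the loop, the number of vertices postponed in this line is therefore at most
\[
\frac{4\mu|U|}{r}\le8|F|+\frac{4\kappa|U|}{r}=8|F|+\frac{|U|}{2\lambda}.
\]
Let $q$ be the total number postponed in the phase, and sum this inequality over all tasks. The sets $F$ are disjoint and contain no postponed vertex, so their sizes total at most $|U_0|-q$. The sizes $|U|$ total at most $\lambda|U_0|$. Hence $q\le8(|U_0|-q)+|U_0|/2$, which rearranges to the claim.
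\end{proof}

\begin{lemma}\label{lem:time}
A phase runs in expected time $O(\delta^{-1}m\log^4n)$.
\end{lemma}

\begin{proof}
We first show that each iteration of the loop is the last with probability at least $1/2$.

Form an auxiliary graph on $U$ with an edge $u\to s$ whenever $d_H(u,s)\le R$ and $d_H(s,u)>\Delta$. It satisfies the hypothesis of Lemma \ref{lem:balance}, and the in- and out-neighborhoods of $s$ are $U^-(s)$ and $U^+(s)$. So each sample is balanced with probability more than $1/2$. By Chebyshev's inequality, the probability that fewer than $r/4$ samples are balanced is at most $4/r\le1/4$.

For $v\in T$, let $\rho_v$ be the fraction of $U$ that is far from $v$. Then $\mathbb E[2^{f(v)}]=(1+\rho_v)^r\le2^{2r\rho_v}$. By Markov's inequality, $\Pr[f(v)>2r\rho_v+\kappa]\le2^{-\kappa}\le1/(4n)$. So with probability at least $3/4$, we have $f(v)\le2r\rho_v+\kappa$ for every target $v$. Taking $v=v^*$ gives the second exit condition.

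It follows that a task takes expected time $O(r(|V(H)|+|E(H)|)\log n)$, excluding recursion. This includes building its children and running their checks in line \ref{line:missing}, since their targets lie in $V(H)$. The root task graph is built in $G$ in time $O(m\log n)$. By Lemma \ref{lem:overlap}, the task graphs on one level always have $O(n/\delta)$ vertices in total. Charging each edge to its tail shows that they have $O(m/\delta)$ edges in total. Summing over the $\lambda$ levels proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Start with $U_0=V$, and run phases until no vertex is postponed. By Lemma \ref{lem:progress} there are $O(\log n)$ phases. By Lemmas \ref{lem:correct} and \ref{lem:time}, this is a $(3+\delta)$-tester with expected runtime $O(\delta^{-1}m\log^5n)$. Lemma \ref{lem:search} now gives the claim for min-radius. For min-eccentricities we use $\delta/5$ in place of $\delta$, noting that $(3+\delta/5)(1+\delta/5)\le3+\delta$.
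\end{proof}

\begin{remark}
For an integer threshold $R$, taking $\delta=1/(R+1)$ gives a $3$-tester, since distances are integers. So the factor $3$ itself is attained in near-linear time when the min-radius is polylogarithmic. We leave open whether it can be attained in general. Our lower bound uses weights, and we also leave open where between $2$ and $3$ the threshold lies for unweighted graphs.
\end{remark}

\section{Min-radius and min-eccentricities in DAGs}

In a DAG the topological order is available from the start, and every path between two vertices of an interval stays in that interval. So we can halve the graph recursively, as in \cite{avw,bkv}, and it remains only to check pairs that lie in opposite halves.

Algorithm \ref{alg:dag} does this for the vertices of the left half. It divides the undecided vertices into two consecutive blocks. Either a sample from the second block provides jumping-off points for the whole first block, or a single vertex is likely to eliminate half of the second block.

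\begin{algorithm}[ht]
\KwIn{A topologically ordered DAG, split into a nonempty prefix $X$ and a nonempty suffix $Y$, and a threshold $R$.}
\KwOut{Some vertices of $X$ are rejected, each having $\ecc(u)>R$. Every other $u\in X$ has $d(u,v)\le2R$ for all $v\in Y$.}
Initialize $S=X$\;
\While{$|S|\ge2$}{
Let $A$ be the first $\lfloor|S|/2\rfloor$ vertices of $S$, and let $B=S\setminus A$\;
Let $Q$ consist of $\kappa$ independent uniform samples from $B$, and run Dijkstra out of the set $Q$\;
\eIf{$d(Q,v)>R$ for some $v\in Y$}{
Run Dijkstra into one such $v$. Reject each $u\in S$ with $d(u,v)>R$, and remove it from $S$\;
}{
Run Dijkstra into each $q\in Q$. Reject each $u\in A$ with $d(u,q)>R$ for some $q\in Q$\;
Set $S=B$\;
}
}
If $S=\{u\}$, run Dijkstra out of $u$, and reject $u$ if $d(u,v)>R$ for some $v\in Y$\;
\caption{Directional min-eccentricity tester for DAGs}\label{alg:dag}
\end{algorithm}

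\begin{lemma}\label{lem:dag}
Algorithm \ref{alg:dag} is correct. On an interval with $n'$ vertices and $m'$ edges, its expected runtime is $O((m'+n')\log^3n)$.
\end{lemma}

\begin{proof}
A vertex $u$ is rejected only when $d(u,w)>R$ for some $w$ later in the order. Since $d(w,u)=\infty$, the two are far. Now suppose $u$ leaves $S$ without being rejected. Then $u\in A$ in an iteration in which every $v\in Y$ has some $q\in Q$ with $d(q,v)\le R$. We also have $d(u,q)\le R$, so $d(u,v)\le2R$. A vertex remaining in $S$ at the end is checked directly.

For the runtime, consider one iteration. If a vertex $v\in Y$ is close to at least half of $B$, then $d(Q,v)>R$ with probability at most $2^{-\kappa}\le1/(4n)$. So with probability at least $3/4$, every $v\in Y$ with $d(Q,v)>R$ is far from more than half of $B$. In that event the iteration removes either all of $A$ or more than half of $B$, and hence at least $|S|/4$ vertices. The expected number of iterations is thus $O(\log n)$, and each makes $O(\log n)$ calls to Dijkstra's algorithm.
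\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dag}]
Sort $G$ topologically and split it into halves $X$ and $Y$. Run Algorithm \ref{alg:dag}. Run it again on the reversed graph, with the roles of $X$ and $Y$ exchanged. Then recurse on $G[X]$ and $G[Y]$, keeping rejected vertices in these graphs. Finally, accept every vertex that was never rejected.

Distances within an interval are the same as in $G$, so all rejections are correct. Any two distinct vertices are separated at some step of the recursion, so an accepted vertex has min-eccentricity at most $2R$. The intervals on each of the $O(\log n)$ levels are disjoint. By Lemma \ref{lem:dag}, we obtain a $2$-tester with expected runtime $O(m\log^4n)$. Lemma \ref{lem:search}, applied with $\delta/2$, completes the proof.
\end{proof}

\end{document}
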